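\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Global in time derivation of Yudovich and Osgood solutions of incompressible Euler from Vlasov--Poisson and from Newton's law}
\author{Claude}
\date{Autonomous unpublished manuscript}
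\maketitle

\begin{abstract}
We prove that Yudovich solutions of the two dimensional Euler equation are quasineutral limits of the Vlasov--Poisson system for all times, assuming only that the initial modulated energy vanishes, and we give an explicit rate. The convergence holds in every dimension for any Euler solution with an Osgood modulus of continuity. The same solutions are derived from $N$ Coulomb particles in the full range $\eps N^{2/d}\to\infty$, which answers a question of Rosenzweig. We also show that the Osgood condition is necessary and sufficient for weak--strong uniqueness among the dissipative solutions of Lions.
\end{abstract}

\section{Introduction}

\subsection{General overview}
Let $d\ge2$ and $\T^d=\R^d/\Z^d$. We are concerned with the incompressible Euler equation
\begin{equation}\tag{E}\label{E}
\partial_tu+\Div(u\otimes u)+\nabla p=0,\qquad \Div u=0,
\end{equation}
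as a limit of two models of electrons in a uniform neutralizing background. The first is the Vlasov--Poisson system
\begin{equation}\tag{VP}\label{VP}
\left\{\begin{array}{l}
\partial_tf^\eps+\xi\cdot\nabla_xf^\eps-\nabla\Phi^\eps\cdot\nabla_\xi f^\eps=0,\\[4pt]
-\eps\Delta\Phi^\eps=\rho^\eps-1,\qquad \rho^\eps=\int_{\R^d}f^\eps\,d\xi,
\end{array}\right.
\end{equation}
for a probability density $f^\eps(t)$ on $\T^d\times\R^d$, with current $J^\eps=\int\xi f^\eps d\xi$. The second is Newton's law for $N$ particles with distinct initial positions,
\begin{equation}\tag{N}\label{N}
\dot x_i=\xi_i,\qquad \dot\xi_i=-\frac1{\eps N}\sum_{j\ne i}\nabla V(x_i-x_j),
\end{equation}
where $V$ is the Coulomb potential of the torus. The \textit{quasineutral limit} is the limit $\eps\to0$. For cold data one expects $\rho^\eps\rightharpoonup1$ and $J^\eps\rightharpoonup u$.

After the early works \cite{BG,Gr}, Brenier \cite{Br} introduced the modulated energy method. He obtained convergence to a dissipative solution in the sense of Lions \cite{Li}, and hence to the regular solution when there is one. Masmoudi \cite{Ma} included plasma oscillations. Building on Serfaty's method \cite{Se}, Han-Kwan and Iacobelli \cite{HKI} passed directly from \eqref{N} to \eqref{E}. Rosenzweig \cite{R2} enlarged their range of $\eps$, for $u\in C^{1,s}$, and Rosenzweig and Serfaty \cite{RS} reached the optimal scaling for regular flows over general backgrounds. These results identify the limit when its strain is bounded. This excludes general Yudovich solutions \cite{Y1}, for which only the vorticity is bounded. Whether weak solutions of this kind can be derived from \eqref{N} was asked in \cite[Remark 1.3]{R2}.

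The closest earlier work is that of Ben-Porat, Iacobelli and Rege \cite{BIR}, who derived Yudovich solutions from \eqref{VP} on a short time interval $[0,T_*]$. They assume that $\norm{(1+|\xi|^{k_0})f^\eps_0}_{L^1\cap L^\infty}=O(\eps^{-\alpha})$ with $k_0>4$ and that the initial modulated energy is $O(\eps^\beta)$. The time $T_*$ depends on $\alpha$ and $\beta$. They leave arbitrary times open, and suggest that a logarithmic bound on $\norm{\rho^\eps}_\infty$ would be required. They also point out that dissipative solutions are not known to agree with Yudovich solutions.

\subsection{Main contribution}
We remove the restriction on time and both quantitative assumptions. The \textit{modulated energy} is
\[
E_\eps(t)\coloneqq\frac12\int|\xi-u(t,x)|^2f^\eps\,dxd\xi+\frac\eps2\int|\nabla\Phi^\eps|^2dx,
\]
and our assumptions are the following.

\medskip
$\mathbf{H1}$. $f^\eps$ is a finite energy solution of \eqref{VP} (Definition \ref{def:fe}).

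$\mathbf{H2}$. $E_\eps(0)\to0$ as $\eps\to0$.

\begin{thm}[Main result]\label{thm:main}
Let $u$ be the Yudovich solution on $\T^2$ with initial vorticity $\omega_0$, and let $\Omega\coloneqq\norm{\omega_0}_\infty>0$. Assume $\mathbf{H1}$ on $[0,\infty)$. There is a universal constant $C$ such that, if $\eta\coloneqq\Omega^{-2}E_\eps(0)+\Omega^2\eps\le1$, then
\begin{equation}\label{eq:rate}
E_\eps(t)\le C\,\Omega^2\,\eta^{\exp(-C\Omega t)}\qquad\text{for all }t\ge0.
\end{equation}
In particular, under $\mathbf{H2}$ and for every $T<\infty$,
\begin{equation}\label{eq:conv}
\rho^\eps(t)\rightharpoonup1,\qquad J^\eps(t)\rightharpoonup u(t),\qquad f^\eps(t)\rightharpoonup dx\otimes\delta_{u(t,x)}
\end{equation}
weakly as measures, uniformly in $t\in[0,T]$.
\end{thm}

The vorticity plays little role in the proof. A \textit{modulus} is a continuous, concave, nondecreasing function $\mu$ on $[0,\infty)$ that vanishes exactly at $0$. It is \textit{Osgood} if $\int_0^1dr/\mu(r)=\infty$. A \textit{solution of \eqref{E} with modulus $\mu$} is a distributional solution $u\in C([0,T]\times\T^d)$ such that $|u(t,x)-u(t,y)|\le\mu(|x-y|)$ for all $t,x,y$.

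\begin{thm}\label{thm:osgood}
Let $d\ge2$ and let $u$ be a solution of \eqref{E} on $[0,T]$ with an Osgood modulus. Under $\mathbf{H1}$--$\mathbf{H2}$, we have $\sup_{[0,T]}E_\eps\to0$, and \eqref{eq:conv} holds.
\end{thm}

This covers, for all times, the unbounded vorticities of Yudovich's second theorem \cite{Y2}; see Remark \ref{rem:unbounded}. For the particle system we set
\begin{equation}\label{eq:FN}
\cF_N\coloneqq\frac1{2N^2}\sum_{i\ne j}V(x_i-x_j)+\frac{\log N}{8\pi N}\mathbf 1_{d=2}+\frac{C_d}{N^{2/d}},
\end{equation}
where $C_d$ is the constant of Proposition \ref{prop:coulomb}, so that $\cF_N>0$. We then define
\[
E_{N,\eps}(t)\coloneqq\frac1{2N}\sum_{i=1}^N|\xi_i-u(t,x_i)|^2+\frac{\cF_N}{\eps}.
\]

\begin{thm}\label{thm:particles}
Let $u$ be as in Theorem \ref{thm:osgood} and let $\eps=\eps_N\to0$. If $E_{N,\eps}(0)\to0$, then $\sup_{[0,T]}E_{N,\eps}\to0$, and \eqref{eq:conv} holds for the empirical measure $\frac1N\sum_i\delta_{(x_i,\xi_i)}$. If $u$ is a Yudovich solution, \eqref{eq:rate} holds with $E_{N,\eps}$ in place of $E_\eps$.
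\end{thm}

Such initial data exist as soon as $\eps N^{2/d}\to\infty$, and the same lattice configurations fail to converge when $\eps N^{2/d}$ stays bounded (Section \ref{sec:data} and Proposition \ref{prop:scaling}). Our last theorem settles the question about dissipative solutions, whose definition is recalled in Section \ref{sec:diss}.

\begin{thm}\label{thm:diss}
Let $d\ge2$ and let $\mu$ be a modulus. The following are equivalent.

(a) $\mu$ is Osgood.

(b) Every solution $u$ of \eqref{E} with modulus $\mu$ is the only dissipative solution with initial datum $u(0)$.

\noindent In particular, dissipative solutions on $\T^2$ with bounded initial vorticity are Yudovich solutions.
\end{thm}

Weak--strong uniqueness was known when the strain is in $L^1_tL^\infty_x$ \cite{Li,BDS}. It was also known for exponentially integrable strain, provided the competing solution is more than square integrable \cite{DIS}. It fails for H\"older data \cite{Me,CZZ}. For stationary arrays of neutral vortices in the plane, Hou, Qin, Song and Zhang \cite{HQSZ} found a sharp threshold of Osgood type for uniqueness.

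Let us describe the argument. Brenier's computation bounds $\dot E_\eps$ in terms of $\norm{\nabla u}_\infty E_\eps$. In \cite{BIR} this is replaced by $\mathrm{BMO}$--Hardy duality, which calls for pointwise bounds on the moments of $f^\eps$. We instead modulate by the mollification of $u$ at a scale $\delta$ that grows with time. This field has gradient $O(\mu(\delta)/\delta)$ and solves \eqref{E} up to an error $O(\mu(\delta)^2/\delta)$. Both bounds are in $L^\infty$, so it does not matter how $f^\eps$ concentrates. When $\sqrt{E_\eps}\approx\mu(\delta)$ the two contributions balance, and $\sqrt{E_\eps}$ needs a time of order $\delta/\mu(\delta)$ to double. The sum of these doubling times diverges exactly when $\mu$ is Osgood.

Several ingredients come from elsewhere. The error of the mollified equation is the commutator of Constantin, E and Titi \cite{CET}, which was used inside a relative energy in \cite{FGJ}. Regularizing a log-Lipschitz field at a scale tied to the modulated energy appears in Rosenzweig's work on point vortices \cite{R1}; see also \cite{HRS2}. The exponent in \eqref{eq:rate} is familiar from the inviscid limit \cite{Ch}.

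The proof uses only the balance of mass, momentum and energy. Among evolutions that obey these laws, neither the Osgood condition nor the exponential decay of the exponent in \eqref{eq:rate} can be improved (Section \ref{sec:opt}). These two examples are Euler subsolutions. We do not prove that they are approached by solutions of \eqref{VP} or \eqref{N}, so the corresponding optimality for those systems remains open. We also do not treat plasma oscillations of order one.

\medskip
\textbf{Outline of the paper:} Section \ref{sec:prelim} collects background and isolates the properties common to \eqref{VP} and \eqref{N}. Section \ref{sec:reg} builds the regularized velocity. Section \ref{sec:limit} contains the Gr\"onwall estimate and the convergence proofs. Section \ref{sec:data} gives well prepared data, and Section \ref{sec:opt} gives the counterexamples. The Appendix proves the estimates on the Coulomb energy of $N$ points.

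\section{Preliminaries}\label{sec:prelim}
Constants $C,c>0$ depend only on $d$ unless stated otherwise. On the torus, $|x|$ is the distance to $\Z^d$. We write $\norm{\nabla v}_\infty$ for the Lipschitz constant of $v$, and $A(v)\coloneqq\partial_tv+v\cdot\nabla v$.

\subsection{The Coulomb potential on $\T^d$}
The potential $V$ is the mean zero solution of $-\Delta V=\delta_0-1$. Near $0$ it differs from the Euclidean fundamental solution by a smooth function. It is bounded below and tends to $+\infty$ at $0$, so conservation of energy makes \eqref{N} globally well posed.

Let $G_s(x)=\sum_{n\in\Z^d}(4\pi s)^{-d/2}e^{-|x+n|^2/4s}$ be the heat kernel. Then $V=\int_0^\infty(G_s-1)\,ds$. Arguing term by term, for $0<s\le s'$ we have
\begin{equation}\label{eq:heat}
s^{-1/2}|x|G_s+s^{1/2}|\nabla G_s|+|x||\nabla G_s|\le CG_{2s},\qquad G_s\le(s'/s)^{d/2}G_{s'}.
\end{equation}

\subsection{The Yudovich Theorem}
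In dimension two, we recover the velocity from a mean zero vorticity by $u=\nabla^\perp\Delta^{-1}\omega$, where $\nabla^\perp=(-\partial_2,\partial_1)$. The following is classical \cite{Y1,MB,CS}.

\begin{thm}\label{thm:yud}
Let $\omega_0\in L^\infty(\T^2)$ have mean zero and let $\Omega=\norm{\omega_0}_\infty$. Then $\partial_t\omega+\Div(u\omega)=0$ has a unique global bounded solution, transported by the measure preserving flow of $u$. For $2\le\gamma<\infty$,
\[
\norm{u(t)}_\infty\le C\Omega,\qquad\norm{\nabla u(t)}_\gamma\le C\gamma\Omega .
\]
Moreover $u$ solves \eqref{E} with the modulus equal to $C_0\Omega\,r\log(e/r)$ for $r\le1$ and constant for $r\geq1$, where $C_0\ge1$ is universal. Existence and uniqueness persist when a bounded mean zero source is added to the vorticity equation.
\end{thm}

\begin{lem}\label{lem:pressure}
If $\Omega=1$, the pressure $p=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j)$ satisfies
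\[
\norm{p}_{L^\infty_tW^{2,8}_x}+\norm{\nabla\partial_tp}_{L^\infty_tL^4_x}\le C.
\]
\end{lem}
\begin{proof}
The first bound follows from $-\Delta p=\partial_iu_j\partial_ju_i$ and elliptic regularity. Hence $\partial_tu=-u\cdot\nabla u-\nabla p$ is bounded in $L^8$. Since $\partial_tu$ is divergence free,
\[
-\Delta\partial_tp=2\partial_i\partial_j(\partial_tu_i\,u_j)=2\partial_j(\partial_tu_i\,\partial_iu_j).
\]
The Calder\'on--Zygmund inequality gives $\norm{\nabla\partial_tp}_4\le C\norm{\partial_tu}_8\norm{\nabla u}_8\le C$.
\end{proof}

\begin{rem}\label{rem:unbounded}
Suppose that $\Theta(\gamma)\coloneqq\norm{\omega_0}_\gamma$ is finite for all $\gamma<\infty$ and that $\int^\infty\frac{d\gamma}{\gamma\Theta(\gamma)}=\infty$. There is a global solution with $\norm{\omega(t)}_\gamma\le\Theta(\gamma)$ \cite{Y2,CS}. By the Calder\'on--Zygmund and Morrey inequalities, $u$ has the modulus $\mu(r)=C\inf_{\gamma\ge4}\gamma\Theta(\gamma)r^{1-2/\gamma}$. The choice $\gamma=\log(1/r)$ shows that $\mu$ is Osgood.
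\end{rem}

\subsection{Admissible evolutions}
\begin{defn}\label{def:fe}
A \textit{finite energy solution} of \eqref{VP} is a weak solution, narrowly continuous in time, with two properties. Its energy $\frac12\int|\xi|^2f^\eps+\frac\eps2\int|\nabla\Phi^\eps|^2$ is finite and never exceeds its initial value. In the sense of distributions, $\partial_t\rho^\eps+\Div J^\eps=0$ and
\begin{equation}\label{eq:mom}
\partial_tJ^\eps+\Div\int\xi\otimes\xi f^\eps d\xi=-\nabla\Phi^\eps+\eps\Div\Big(\nabla\Phi^\eps\otimes\nabla\Phi^\eps-\tfrac12|\nabla\Phi^\eps|^2I\Big).
\end{equation}
\end{defn}
The right hand side of \eqref{eq:mom} is the conservative form of $-\rho^\eps\nabla\Phi^\eps$. For $d=2,3$, the two local laws hold for every bounded weak solution with bounded energy, because then $\rho^\eps\in L^\infty_tL^{(d+2)/d}_x$. In particular, the solutions considered in \cite{BIR} satisfy $\mathbf{H1}$.

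By a \textit{test function} we mean a scalar or vector function on $[0,T]\times\T^d$ which, together with all its spatial derivatives, is Lipschitz.

\begin{defn}\label{def:adm}
Let $\eps\ge0$ and $\Lambda\ge2$. Consider a Borel family $(f_t)_{t\in[0,T]}$ of probability measures on $\T^d\times\R^d$, with spatial marginals $\rho_t$, and a Borel function $P\ge0$ on $[0,T]$. We call $(f,P)$ an \textit{$(\eps,\Lambda)$-admissible evolution} if the following hold.

$\mathbf{A1}$. For every $t$, $\ \frac12\int|\xi|^2df_t+P(t)\le\mathcal E_0\coloneqq\frac12\int|\xi|^2df_0+P(0)<\infty$.

$\mathbf{A2}$. For every scalar test function $\phi$, the map $t\mapsto\int\phi\,d\rho_t$ is absolutely continuous, with derivative $\int(\partial_t\phi+\xi\cdot\nabla\phi)\,df_t$.

$\mathbf{A3}$. For every divergence free test field $v$, the map $t\mapsto\int v\cdot\xi\,df_t$ is absolutely continuous, and for a.e.\ $t$,
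\[
\Big|\frac d{dt}\int v\cdot\xi\,df_t-\int(\partial_tv+\xi\cdot\nabla v)\cdot\xi\,df_t\Big|\le\Lambda\norm{\nabla v}_\infty P(t).
\]

$\mathbf{A4}$. For every $t$ and $\phi\in C^\infty(\T^d)$, $\ \big|\int\phi\,d(\rho_t-1)\big|\le\Lambda\sqrt{\eps P(t)}\norm{\nabla\phi}_{2d}$.
\end{defn}

For a continuous field $v$ we write $E[v](t)\coloneqq\frac12\int|\xi-v(t,x)|^2df_t+P(t)$. By Minkowski's inequality,
\begin{equation}\label{eq:mink}
\big|\sqrt{E[u](t)}-\sqrt{E[v](t)}\big|\le\norm{u(t)-v(t)}_\infty .
\end{equation}

A \textit{subsolution} is a pair $(\bar u,\Sigma)$, where $\bar u\in C([0,T];L^2)$ is divergence free and $\Sigma(t)\in L^1$ is a field of nonnegative symmetric matrices, such that
\[
\partial_t\bar u+\Div(\bar u\otimes\bar u+\Sigma)+\nabla\bar p=0
\]
for some $\bar p$, and $\int(|\bar u|^2+\tr\Sigma)\,dx$ never exceeds its initial value.

\begin{lem}\label{lem:examples}
There is $\Lambda=\Lambda(d)$ for which the following are $(\eps,\Lambda)$-admissible.

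(a) A finite energy solution of \eqref{VP}, with $P=\frac\eps2\norm{\nabla\Phi^\eps}_2^2$.

(b) The empirical measure of a solution of \eqref{N}, with $P=\cF_N/\eps$.

(c) For a subsolution and any $\eps\geq0$, the measure $f_t=dx\otimes\mathcal N(\bar u(t,x),\Sigma(t,x))$ with $P=0$. Here $\mathcal N$ is the Gaussian law with the given mean and covariance.
\end{lem}
\begin{proof}
In case (a), test \eqref{eq:mom} against $v$. The gradients disappear, and the remainder in $\mathbf{A3}$ is $\eps|\int\nabla v:\nabla\Phi^\eps\otimes\nabla\Phi^\eps|\le2\norm{\nabla v}_\infty P$. The identity $\int\phi\,(\rho^\eps-1)=\eps\int\nabla\phi\cdot\nabla\Phi^\eps$ gives $\mathbf{A4}$.

In case (b), $\mathbf{A1}$ is conservation of energy and $\mathbf{A2}$ is the chain rule. The remainder in $\mathbf{A3}$ is
\[
\frac1N\sum_iv(x_i)\cdot\dot\xi_i=-\frac1{2\eps N^2}\sum_{i\ne j}(v(x_i)-v(x_j))\cdot\nabla V(x_i-x_j).
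\]
So $\mathbf{A3}$ and $\mathbf{A4}$ are the two inequalities of Proposition \ref{prop:coulomb}.

In case (c), $\rho_t=1$ and the remainder in $\mathbf{A3}$ vanishes.
\end{proof}

\begin{lem}\label{lem:weak}
Let $(f,P)$ be admissible and let $u$ have modulus $\mu$. Put $E=E[u](t)$, $w=\Lambda\sqrt{\eps E}$ and $J_t=\int\xi\,f_t(\cdot,d\xi)$. With $\mathcal W_1$ the Wasserstein distance,
\[
\mathcal W_1(\rho_t,1)\le w,\quad\norm{J_t-u\rho_t}_{\mathrm{TV}}\le\sqrt{2E},\quad\mathcal W_1(f_t,dx\otimes\delta_{u(t,x)})\le\sqrt{2E}+w+\mu(w).
\]
\end{lem}
\begin{proof}
The first bound is $\mathbf{A4}$, and the second is the Cauchy--Schwarz inequality. For the third, move $(x,\xi)$ to $(x,u(x))$, at a cost of at most $\sqrt{2E}$. Then move $(x,u(x))$ to $(y,u(y))$ along an optimal coupling of $\rho_t$ and $1$. By Jensen's inequality this costs at most $w+\mu(w)$.
\end{proof}

\section{Regularization of the velocity field}\label{sec:reg}
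Throughout this section $u$ solves \eqref{E} on $[0,T]$ with modulus $\mu$, and $p=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j)\in C([0,T];L^2)$.

\subsection{A commutator estimate}
Let $\delta_0=1$. For $k\ge0$, define $m_k$, $\delta_k$ and $L_k$ by
\[
m_k\coloneqq2^{-k}\mu(1),\qquad\mu(\delta_k)=m_k,\qquad L_k\coloneqq m_k/\delta_k .
\]
Then $\delta_k$ decreases to $0$, and $L_k$ is nondecreasing by concavity. Since $\int_{\delta_{k+1}}^{\delta_k}dr/\mu(r)\le\delta_k/m_{k+1}=2/L_k$,
\begin{equation}\label{eq:diverge}
\sum_k\frac1{L_k}=\infty\qquad\text{if $\mu$ is Osgood.}
\end{equation}
Fix a smooth probability density $\chi$ supported in the unit ball. Let $u_k$ and $p_k$ be the convolutions of $u$ and $p$ with $\chi_k=\delta_k^{-d}\chi(\cdot/\delta_k)$. For every $n$, the equation gives $u_k\in C^1_tC^n_x$, while $p_k\in C_tC^n_x$.

\begin{lem}\label{lem:moll}
Let $\cR_k\coloneqq A(u_k)+\nabla p_k$. At every time,
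\[
\norm{u-u_k}_\infty\le m_k,\qquad\norm{\nabla u_k}_\infty\le CL_k,\qquad\norm{\cR_k}_\infty\le CL_km_k .
\]
\end{lem}
\begin{proof}
Convolving \eqref{E} with $\chi_k$ gives $\cR_k=\Div\big(u_k\otimes u_k-\chi_k*(u\otimes u)\big)$. Both this expression and $\nabla u_k$ are unchanged if a constant vector is subtracted from $u$. To estimate them at a point $x$, subtract $u(t,x)$. We then have $|u|\le m_k$ on $B(x,\delta_k)$, and the three bounds follow from $\norm{\chi_k}_1=1$ and $\norm{\nabla\chi_k}_1\le C/\delta_k$.
\end{proof}

\subsection{A time dependent scale}
Fix $\Lambda\ge2$ and an integer $K\ge1$. Let $I_K,I_{K-1},\dots,I_1$ be consecutive closed intervals, with $I_K$ starting at $0$ and
\[
|I_k|=\frac{c_0}{\Lambda L_k}.
\]
The constant $c_0=c_0(d)$ is chosen below. On $I_k$, let $\theta(t)$ increase affinely from $0$ to $1$, and set
\begin{equation}\label{eq:vq}
v\coloneqq(1-\theta)u_k+\theta u_{k-1},\qquad q\coloneqq(1-\theta)p_k+\theta p_{k-1}.
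\end{equation}
These formulas match at the endpoints. They define a divergence free test field $v$ and a function $q\in C_tC^n_x$, for all $n$, on $[0,T]\cap\bigcup_kI_k$. In what follows, times are restricted to this set. We write
\begin{equation}\label{eq:Ra}
\cR\coloneqq A(v)+\nabla q,\qquad a(t)\coloneqq\Lambda\int_0^t\norm{\nabla v(s)}_\infty ds .
\end{equation}

\begin{lem}\label{lem:ladder}
For a suitable $c_0$ and all $1\le k\le K$,
\begin{equation}\label{eq:ladder}
\sup_{I_k}\norm{u-v}_\infty\le2m_k,\qquad\Lambda\int_{I_k}\norm{\nabla v}_\infty dt\le\log\frac32,\qquad\int_{I_k}\norm{\cR}_\infty dt\le Cm_k .
\end{equation}
Moreover, suppose that $0\le z_0\le Bm_K$ and that $g\ge0$ satisfies $\int_{I_j}g\le Bm_j$ for every $j$. Then
\begin{equation}\label{eq:sum}
e^{a(t)}z_0+\int_0^te^{a(t)-a(s)}g(s)\,ds\le8Bm_k\qquad\text{for }t\in I_k .
\end{equation}
\end{lem}
\begin{proof}
The first bound follows from $m_{k-1}=2m_k$. Since $L_{k-1}\le L_k$, we have $\norm{\nabla v}_\infty\le CL_k$ on $I_k$. This gives the second bound for small $c_0$. With $w=u_{k-1}-u_k$, a direct computation on $I_k$ gives
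\[
\cR=(1-\theta)\cR_k+\theta\cR_{k-1}+\dot\theta\,w-\theta(1-\theta)\,w\cdot\nabla w .
\]
Here $\norm w_\infty\le3m_k$ and $\norm{\nabla w}_\infty\le CL_k$. Hence $\norm\cR_\infty\le C(L_k+\dot\theta)m_k$, and we integrate over $I_k$.

Finally, for $s\in I_j$ and $t\in I_k$ with $s\le t$, we have $e^{a(t)-a(s)}\le(3/2)^{j-k+1}$, whereas $m_j=2^{k-j}m_k$. The left hand side of \eqref{eq:sum} is therefore at most
\[
\tfrac32Bm_k\Big(1+\sum_{i\ge0}(3/4)^i\Big)\le8Bm_k.\qedhere
\]
\end{proof}

\section{The quasineutral limit for Yudovich and Osgood solutions}\label{sec:limit}

\subsection{The Gr\"onwall estimate for the modulated energy}
The next proposition is Brenier's computation, carried out for an approximate solution of \eqref{E}.

\begin{prop}\label{prop:gronwall}
Let $(f,P)$ be $(\eps,\Lambda)$-admissible. Let $v$ be any divergence free test field and $q$ any scalar test function. Define $\cR$ and $a$ by \eqref{eq:Ra}, and put
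\[
b\coloneqq\Lambda\sqrt\eps\,\sup_t\norm{\nabla q(t)}_{2d},\qquad g\coloneqq\norm\cR_\infty+\Lambda\sqrt\eps\,\norm{\nabla(\partial_tq+v\cdot\nabla q)}_{2d}.
\]
Then for every $t$,
\begin{equation}\label{eq:gronwall}
\sqrt{E[v](t)}\le2e^{a(t)}\Big(\sqrt{E[v](0)}+b\Big)+2\int_0^te^{a(t)-a(s)}g(s)\,ds .
\end{equation}
\end{prop}
\begin{proof}
\textbf{Step 1. The time derivative.} Set
\[
H(t)\coloneqq\mathcal E_0-\int v\cdot\xi\,df_t+\frac12\int|v|^2d\rho_t .
\]
By $\mathbf{A1}$ we have $E[v]\le H$, with equality at $t=0$. By $\mathbf{A2}$ with $\phi=|v|^2/2$ and by $\mathbf{A3}$, the function $H$ is absolutely continuous and
\[
\dot H=-\int(\partial_tv+\xi\cdot\nabla v)\cdot(\xi-v)\,df_t+\mathsf e,\qquad|\mathsf e|\le\Lambda\norm{\nabla v}_\infty P .
\]
Writing $\xi=(\xi-v)+v$, we obtain
\begin{equation}\label{eq:Hdot}
\dot H=-\int\nabla v:(\xi-v)\otimes(\xi-v)\,df_t-\int A(v)\cdot(\xi-v)\,df_t+\mathsf e .
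\end{equation}
Since $\Lambda\ge2$, the first and last terms add up to at most $\Lambda\norm{\nabla v}_\infty H$.

\textbf{Step 2. The pressure.} We have $A(v)=\cR-\nabla q$, and $\cR$ contributes at most $\sqrt{2H}\norm\cR_\infty$ because $f_t$ has mass one. By $\mathbf{A2}$ and $\int v\cdot\nabla q\,dx=0$,
\[
\int\nabla q\cdot(\xi-v)\,df_t=\frac d{dt}\int q\,d(\rho_t-1)-\int(\partial_tq+v\cdot\nabla q)\,d(\rho_t-1).
\]
We bound the last integral by $\mathbf{A4}$. Thus $Y\coloneqq H-\int q\,d(\rho_t-1)+b^2$ satisfies
\[
\dot Y\le\Lambda\norm{\nabla v}_\infty H+\sqrt{2H}\,g .
\]

\textbf{Step 3. Conclusion.} By $\mathbf{A4}$ again, $|\int q\,d(\rho_t-1)|\le b\sqrt H\le\frac12(H+b^2)$. Therefore
\[
\tfrac12(H+b^2)\le Y\le\tfrac32(H+b^2),\qquad\dot Y\le2\dot a\,Y+2\sqrt Y\,g .
\]
Gr\"onwall's lemma gives $\sqrt{Y(t)}\le e^{a(t)}\sqrt{Y(0)}+\int_0^te^{a(t)-a(s)}g(s)\,ds$, and \eqref{eq:gronwall} follows.
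\end{proof}

\subsection{Stability for all times}
Theorems \ref{thm:main}, \ref{thm:osgood} and \ref{thm:particles} follow from Lemmas \ref{lem:examples} and \ref{lem:weak} together with the following result.

\begin{thm}\label{thm:abstract}
Fix $\Lambda\ge2$.

(a) Let $u$ solve \eqref{E} on $[0,T]$ with an Osgood modulus. For every $\zeta>0$ there is $\eta>0$ such that every $(\eps,\Lambda)$-admissible evolution with $E[u](0)+\eps\le\eta$ satisfies $\sup_{[0,T]}E[u]\le\zeta$.

(b) Let $u$ be a Yudovich solution with $\Omega=\norm{\omega_0}_\infty>0$. Every $(\eps,\Lambda)$-admissible evolution with $\eta\coloneqq\Omega^{-2}E[u](0)+\Omega^2\eps\le1$ satisfies
\[
E[u](t)\le C_\Lambda\Omega^2\eta^{\exp(-C_\Lambda\Omega t)}
\]
at all times, where $C_\Lambda$ depends only on $\Lambda$.
\end{thm}
\begin{proof}
\textbf{Proof of (a).} Fix $k_0\ge1$. By \eqref{eq:diverge}, we can choose $K$ so large that $I_K,\dots,I_{k_0}$ cover $[0,T]$. Take $v$ and $q$ from \eqref{eq:vq}. The function $q$ may not be Lipschitz in time, so we replace it by a smooth function $\tilde q$ with $T\sup_t\norm{\nabla(q-\tilde q)}_\infty\le m_K$. The bounds \eqref{eq:ladder} remain true, with $C+1$ in place of $C$.

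The pair $(v,\tilde q)$ does not depend on the evolution. So for small enough $\eta$, the quantities
\[
\sqrt{E[u](0)},\qquad b,\qquad\Lambda\sqrt\eps\int_0^T\norm{\nabla(\partial_t\tilde q+v\cdot\nabla\tilde q)}_{2d}dt
\]
are all at most $m_K$. By \eqref{eq:mink} and \eqref{eq:ladder}, we then have $\sqrt{E[v](0)}+b\le4m_K$ and $\int_{I_j}g\le Cm_j$. Combining \eqref{eq:gronwall}, \eqref{eq:sum} and \eqref{eq:mink} gives
\begin{equation}\label{eq:level}
\sqrt{E[u](t)}\le Cm_k\qquad\text{for }t\in I_k .
\end{equation}
Hence $\sup_{[0,T]}\sqrt{E[u]}\le Cm_{k_0}$, and $k_0$ is arbitrary.

\textbf{Proof of (b).} Constants may now depend on $\Lambda$. Admissibility is preserved by the change of variables
\[
(t,\xi,P,\eps)\mapsto(\Omega t,\ \xi/\Omega,\ P/\Omega^2,\ \Omega^2\eps),
\]
so we may assume $\Omega=1$. By (a), we may also assume $\eta>0$. Take the modulus of Theorem \ref{thm:yud}, so that $m_k=C_02^{-k}$. Since $\mu(r)\le2C_0\sqrt r$, we have $\delta_k\ge4^{-k-1}$. For $k\ge1$ this gives
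\begin{equation}\label{eq:Ik}
C_0\le L_k=C_0\log(e/\delta_k)\le Ck,\qquad\text{and so}\qquad\frac ck\le|I_k|\le C .
\end{equation}

Choose $K\ge0$ with $2^{-K-1}<\sqrt\eta\le2^{-K}$, and suppose first that $K\geq1$. By Lemma \ref{lem:pressure}, the function $q$ of \eqref{eq:vq} is a test function and $\norm{\nabla q}_4\le C$. On $I_k$ we have
\begin{align*}
\norm{\nabla\partial_tq}_4&\le C+\dot\theta\norm{\nabla(p_{k-1}-p_k)}_4\le C(1+\dot\theta),\\
\norm{\nabla(v\cdot\nabla q)}_4&\le C\norm{\nabla v}_8\norm{\nabla q}_8+C\norm v_\infty\norm{\nabla^2q}_4\le C .
\end{align*}
Since $\sqrt\eps\le m_K$ and $\sqrt{E[u](0)}\le m_K$, it follows that $\sqrt{E[v](0)}+b\le Cm_K$ and $\int_{I_j}g\le Cm_j$. So \eqref{eq:level} holds as before.

Let $I_0$ be the set of times after $I_1$, or all times if $K=0$. By $\mathbf{A1}$ and \eqref{eq:mink},
\[
\sqrt{E[u](t)}\le\sqrt{E[u](0)}+2\sup_s\norm{u(s)}_\infty\le C,
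\]
so \eqref{eq:level} also holds for $k=0$. Finally, for $t\in I_k$ with $0\le k\le K$, \eqref{eq:Ik} gives
\[
t\ge\sum_{j=k+1}^K\frac cj\ge c\log\frac{K+1}{k+1},\qquad\text{that is,}\qquad k+1\ge(K+1)e^{-t/c}.
\]
Therefore $E[u](t)\le C4^{-(k+1)}\le C\big(4^{-(K+1)}\big)^{\exp(-t/c)}\le C\eta^{\exp(-t/c)}$.
\end{proof}

\begin{rem}
In Theorems \ref{thm:main} and \ref{thm:osgood}, the second velocity moment of $f^\eps$ converges weakly to $u\otimes u$. Hence \eqref{eq:mom} shows that $\nabla\Phi^\eps\to\nabla p$ in distributions. By lower semicontinuity,
\[
\liminf_{\eps\to0}\frac1\eps\int_0^TE_\eps\,dt\ge\frac12\int_0^T\norm{\nabla p}_2^2\,dt .
\]
The term $\Omega^2\eps$ in Theorem \ref{thm:main} therefore cannot be omitted.
\end{rem}

\subsection{Dissipative solutions}\label{sec:diss}
For a divergence free test field $v$, let $\ell(t)\le\norm{\nabla v(t)}_\infty$ be the supremum over $x$ of the negative part of the least eigenvalue of $\frac12(\nabla v+\nabla v^T)$. A divergence free field $w$, weakly continuous in time with values in $L^2$, is a \textit{dissipative solution} if for all such $v$ and all $t$,
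\begin{equation}\label{eq:lions}
\norm{(w-v)(t)}_2^2\le e^{2\int_0^t\ell}\norm{(w-v)(0)}_2^2-2\int_0^te^{2\int_s^t\ell}\int A(v)\cdot(w-v)\,dx\,ds .
\end{equation}
Lions also admits rougher fields $v$, which leads to the same notion \cite[Section 4.4]{Li}.

\begin{proof}[Proof of Theorem \ref{thm:diss}, (a)$\Rightarrow$(b)]
Let $w$ be dissipative with $w(0)=u(0)$. Take $\Lambda=2$, and choose $k_0$, $K$, $v$ and $q$ as in the proof of Theorem \ref{thm:abstract}(a). Since $w-v$ is divergence free, we may replace $A(v)$ by $\cR$ in \eqref{eq:lions}. The function $z(t)=e^{-\int_0^t\ell}\norm{(w-v)(t)}_2$ then satisfies
\[
z(t)^2\le z(0)^2+2\int_0^te^{-\int_0^s\ell}\norm{\cR(s)}_\infty z(s)\,ds .
\]
Hence $z(t)\le z(0)+\int_0^te^{-\int_0^s\ell}\norm{\cR(s)}_\infty ds$. As $\ell\le\dot a$ and $z(0)\le m_K$, Lemma \ref{lem:ladder} gives $\norm{(w-u)(t)}_2\le Cm_{k_0}$ on $[0,T]$. Let $k_0\to\infty$.
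\end{proof}

\section{Construction of well prepared initial data}\label{sec:data}
For \eqref{VP}, take any temperatures $\vartheta_\eps\to0$ and set
\[
f^\eps_0(x,\xi)=(2\pi\vartheta_\eps)^{-d/2}\exp\Big(-\frac{|\xi-u(0,x)|^2}{2\vartheta_\eps}\Big).
\]
Then $\rho^\eps(0)=1$ and $E_\eps(0)=d\vartheta_\eps/2$, so $\mathbf{H2}$ holds. For $d=2$, a global solution satisfying $\mathbf{H1}$ is provided by \cite[Theorem A.1]{BIR}. The choices $\vartheta_\eps=e^{-1/\eps}$ and $\vartheta_\eps=1/\log(1/\eps)$ are both allowed here, and each violates one of the polynomial assumptions of \cite{BIR}.

For \eqref{N}, let $N=2n^d$, fix $z\in(0,1)$, and place the particles on the two lattices
\begin{equation}\label{eq:lattice}
\pm\frac z{2n}e_1+\frac1n\Z^d\pmod{\Z^d}.
\end{equation}
Comparing Fourier coefficients gives
\begin{equation}\label{eq:distribution}
\sum_{k\in\{0,\dots,n-1\}^d}V(x+k/n)=n^{d-2}V(nx).
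\end{equation}
Thus, for each $i$,
\[
\sum_{j\ne i}V(x_i-x_j)=n^{d-2}V(ze_1)+\lim_{x\to0}\big(n^{d-2}V(nx)-V(x)\big).
\]
The limit equals $-\frac1{2\pi}\log n$ if $d=2$, and it is $O(n^{d-2})$ if $d\ge3$. The logarithms cancel in \eqref{eq:FN}, so $\cF_N\le C_zN^{-2/d}$. With $\xi_i=u(0,x_i)$ we obtain
\[
E_{N,\eps}(0)\le\frac{C_z}{\eps N^{2/d}}.
\]

\section{Optimality}\label{sec:opt}

\subsection{The Osgood condition}
The following example completes the proof of Theorem \ref{thm:diss}. It also shows that Theorem \ref{thm:abstract}(a) fails for every modulus that is not Osgood. The use of subsolutions to spread a shear layer goes back to Sz\'ekelyhidi \cite{Sz}.

\begin{prop}\label{prop:nonosgood}
Suppose that $\int_0^1dr/\mu(r)<\infty$. There are a stationary solution $u$ of \eqref{E} with modulus $\mu$ and a subsolution $(\bar u,\Sigma)$ such that $\bar u(0)=u$, $\Sigma(0)=0$, and $\bar u(t)\ne u$ for all $t>0$. The field $\bar u$ is a dissipative solution.
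\end{prop}
\begin{proof}
Fix a nonzero $\phi\in C_c^\infty((1,2))$ with $\phi\ge0$. For $k\ge2$ and $y\in[0,1)$, put
\[
r_k=2^{-k},\qquad\alpha_k=\mu(r_k),\qquad U_k(y)=\alpha_k\phi'(y/r_k).
\]
The $U_k$ have disjoint supports. By concavity,
\[
|U_k(y)-U_k(y')|\le C_\phi\,\alpha_k\min\{1,|y-y'|/r_k\}\le C_\phi\,\mu(|y-y'|).
\]
For given $y,y'$, at most two of these differences are nonzero. After multiplying $\phi$ by a small constant, the stationary shear flow $u=\sum_kU_k(x_2)e_1$ therefore has modulus $\mu$.

Let $M=16\norm\phi_1/\norm{\phi'}_2^2$ and $t_k=M\sum_{j\ge k}r_j/\alpha_j$. The series converges, since $r_j/\alpha_j\le2\int_{r_{j+1}}^{r_j}dr/\mu$. Let $\theta_k(t)$ be $0$ before $t_{k+1}$, $1$ after $t_k$, and affine in between. With $\dot\theta_k$ the left derivative, define
\begin{gather*}
\bar u=\sum_k(1-\theta_k)U_k(x_2)e_1,\qquad S=\sum_k\dot\theta_k\alpha_kr_k\phi(x_2/r_k)\ge0,\\
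\Sigma=S\,(e_1+e_2)\otimes(e_1+e_2).
\end{gather*}
Then $\partial_t\bar u=-\partial_2S\,e_1$, $\Div(\bar u\otimes\bar u)=0$ and $\Div\Sigma=\partial_2S\,(e_1+e_2)$. So the momentum equation holds with $\bar p=-S$.

It remains to check the energy. For $t\in(t_{k+1},t_k]$, the layer $U_{k+1}$ has been removed. Using $\alpha_{k+1}\ge\alpha_k/2$, we get
\[
\norm u_2^2-\norm{\bar u}_2^2\ge\alpha_{k+1}^2r_{k+1}\norm{\phi'}_2^2\ge\frac18\alpha_k^2r_k\norm{\phi'}_2^2=\frac2M\alpha_k^2r_k\norm\phi_1=\int\tr\Sigma\,dx .
\]
For $t>t_2$, both $\bar u$ and $\Sigma$ vanish. Thus $(\bar u,\Sigma)$ is a subsolution.

Finally, apply \eqref{eq:Hdot} to the evolution of Lemma \ref{lem:examples}(c), for which $\mathsf e=0$. It gives
\[
\dot H\le2\ell H-\int A(v)\cdot(\bar u-v)\,dx .
\]
Since $2H\ge\norm{\bar u-v}_2^2$, with equality at $t=0$, Gr\"onwall's lemma yields \eqref{eq:lions}.
\end{proof}

\subsection{The exponent}
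To saturate Theorem \ref{thm:abstract}(b), we place a small stress at the hyperbolic point of the Bahouri--Chemin flow \cite{BC}.

\begin{prop}\label{prop:exponent}
There are a stationary Yudovich solution $u$ with $\Omega=1$ and constants $c_1,\eta_*>0$ with the following property. For each $\eta\in(0,\eta_*)$ there is an admissible evolution, with $\eps=0$, such that $E[u](0)=\eta$ and
\[
E[u](t)\ge\eta^{\exp(-c_1t)}
\]
for as long as the right hand side is at most $\eta_*$.
\end{prop}
\begin{proof}
Let $\omega=\operatorname{sgn}(\sin2\pi x_1)\operatorname{sgn}(\sin2\pi x_2)$. Its velocity $u$ is tangent to the sides of the four squares on which $\omega$ is constant, so $u$ is stationary. From the sine series of $\omega$, for $\tau\le1/e$,
\begin{equation}\label{eq:strain}
\int G_\tau\,\partial_2u_2\,dx=-\frac{16}{\pi^2}\sum_{j,l\ge1\text{ odd}}\frac{e^{-4\pi^2\tau(j^2+l^2)}}{j^2+l^2}\le-2c_1\log\frac1\tau
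\end{equation}
for some $c_1>0$. Put $\tau(t)=(\sqrt\eta)^{\exp(-c_1t)}$, so that $\dot\tau=c_1\tau\log(1/\tau)$. We consider the times at which $\tau\le\sqrt{\eta_*}\le1/e$.

Let $\Sigma=2\tau^2G_\tau\,e_2\otimes e_2$. Let $\bar u$ be the Yudovich solution with initial datum $u$ and force $-\Div\Sigma$. Its vorticity solves
\[
\partial_t\bar\omega+\bar u\cdot\nabla\bar\omega=-2\tau^2\partial_1\partial_2G_\tau .
\]
The source is bounded, has $L^1$ norm at most $C\tau$, and is odd in each variable. By uniqueness, $\bar\omega$ is odd in each variable. So the flow of $\bar u$ preserves the four squares, and hence it preserves $\omega$. The difference $\bar\omega-\omega$ is therefore transported with the same source, and
\[
\norm{(\bar\omega-\omega)(t)}_1\le C\int_0^t\tau\,ds\le C\tau(t).
\]
Since $\norm{\nabla^2V*G_\tau}_\infty\le C/\tau$, we obtain $|\int G_\tau\,\partial_2(\bar u_2-u_2)\,dx|\le C$. For small $\eta_*$, \eqref{eq:strain} then gives
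\[
\frac d{dt}\frac12\norm{\bar u}_2^2=2\tau^2\int G_\tau\,\partial_2\bar u_2\,dx\le-2c_1\tau^2\log\frac1\tau=-\frac d{dt}\frac12\int\tr\Sigma\,dx .
\]
Thus $(\bar u,\Sigma)$ is a subsolution. The evolution of Lemma \ref{lem:examples}(c) has $E[u]=\frac12\norm{\bar u-u}_2^2+\tau^2$, which proves the claim.
\end{proof}

\subsection{The scaling of the particle system}
The optimality of the threshold $\eps\sim N^{-2/d}$ is discussed in \cite{R2,RS}. In our setting it can be seen from an explicit solution.

\begin{prop}\label{prop:scaling}
Let $N=2n^d$ and $\eps\to0$, with $\eps N^{2/d}$ bounded. For a suitable $z$, start \eqref{N} from rest at the points \eqref{eq:lattice}. Then the empirical measure converges to $dx\otimes\delta_0$ at $t=0$, but it does not converge uniformly on any interval $[0,T]$ with $T>0$.
\end{prop}
\begin{proof}
By symmetry, the configuration keeps the form \eqref{eq:lattice} with $z=z(t)$, and each lattice exerts no force on itself. By \eqref{eq:distribution}, $\eps\ddot z=-\partial_1V(ze_1)$. Hence $z(t)=Z(t/\sqrt\eps)$, where $Z$ does not depend on $n$ or $\eps$. Choose $z(0)$ with $\partial_1V(z(0)e_1)\ne0$, and then $s_0>0$ with $Z'(s_0)\ne0$. At the time $s_0\sqrt\eps$, every particle has speed $|Z'(s_0)|/(2n\sqrt\eps)$. This is bounded away from zero.
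\end{proof}

\appendix
\section{The Coulomb energy of $N$ points on the torus}
The commutator bound \eqref{eq:comm}, with its sharp dependence on $N$, is due in various settings to Lebl\'e and Serfaty \cite{LS}, Serfaty \cite{Se2} and Rosenzweig \cite{R2}. We give a short proof of the version that we need. It truncates an integral representation of $V$, in the spirit of \cite{HRS1}.

\begin{prop}\label{prop:coulomb}
The constant $C_d$ in \eqref{eq:FN} can be chosen so that the following holds for all distinct points $x_1,\dots,x_N$. We have $\cF_N\ge\frac12N^{-2/d}$. With $\rho=\frac1N\sum_i\delta_{x_i}$, every smooth divergence free $v$ and every smooth $\phi$ satisfy
\begin{gather}
\Big|\frac1{N^2}\sum_{i\ne j}(v(x_i)-v(x_j))\cdot\nabla V(x_i-x_j)\Big|\le C\norm{\nabla v}_\infty\cF_N,\label{eq:comm}\\
\Big|\int\phi\,d(\rho-1)\Big|\le C\norm{\nabla\phi}_{2d}\sqrt{\cF_N}.\label{eq:coer}
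\end{gather}
\end{prop}
\begin{proof}
\textbf{Step 1. Splitting the energy.} Let $\tau=N^{-2/d}$ and $\nu=\rho-1$. For $\sigma\in\{\tau,2\tau\}$, write
\[
V=V_\sigma+W_\sigma-\sigma,\qquad V_\sigma=G_\sigma*V,\qquad W_\sigma=\int_0^\sigma G_s\,ds\ge0 .
\]
Set $h_\sigma=G_{\sigma/2}*V*\nu$ and $S_\sigma=N^{-2}\sum_{i\ne j}W_\sigma(x_i-x_j)$. By Parseval's identity, $\iint V_\sigma(x-y)\,d\rho\,d\rho=\norm{\nabla h_\sigma}_2^2$. Hence
\[
\frac1{N^2}\sum_{i\ne j}V(x_i-x_j)=\norm{\nabla h_\sigma}_2^2+S_\sigma-\frac{V_\sigma(0)}N-\sigma\Big(1-\frac1N\Big).
\]
Since $V_\sigma(0)=\int_\sigma^\infty(G_s(0)-1)\,ds$, we have $V_\sigma(0)/N=\frac{\log N}{4\pi N}\mathbf 1_{d=2}+O(\tau)$. So for large enough $C_d$,
\begin{equation}\label{eq:split}
\norm{\nabla h_\sigma}_2^2+S_\sigma+\tau\le2\cF_N,\qquad\sigma\in\{\tau,2\tau\}.
\end{equation}
Write $h=h_\tau$, so that $-\Delta h=G_{\tau/2}*\nu$. By Parseval's identity again, $\sqrt\tau\norm{G_{\tau/2}*\Delta h}_2\le C\norm{\nabla h}_2$. Therefore
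\begin{equation}\label{eq:L2}
\sqrt\tau\,\norm{G_\tau*\rho}_2\le\sqrt\tau+C\norm{\nabla h}_2\le C\sqrt{\cF_N}.
\end{equation}

\textbf{Step 2. Proof of \eqref{eq:comm}.} Split $\nabla V=\nabla W_\tau+\nabla V_\tau$. By \eqref{eq:heat}, $|x||\nabla W_\tau|\le CW_{2\tau}$. So the first part contributes at most $C\norm{\nabla v}_\infty S_{2\tau}$.

In the second part we may include the diagonal. Using $V_\tau*1=0$ and $\Div v=0$, this part equals
\[
2\int v\cdot\nabla(V_\tau*\nu)\,d\nu=2\int\nabla h\cdot G_{\tau/2}*(v\nu)\,dx .
\]
Now $G_{\tau/2}*(v\nu)=-v\Delta h+D$, where
\[
D(x)=\int G_{\tau/2}(x-y)(v(y)-v(x))\,d\nu(y).
\]
By \eqref{eq:heat}, $|D|\le C\sqrt\tau\norm{\nabla v}_\infty(G_\tau*\rho+1)$. Integration by parts gives $-\int v\cdot\nabla h\,\Delta h=\int\nabla v:\nabla h\otimes\nabla h$. Thus \eqref{eq:comm} follows from \eqref{eq:split} and \eqref{eq:L2}.

\textbf{Step 3. Proof of \eqref{eq:coer}.} The heat equation gives
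\[
\int\phi\,d\nu=\int\nabla\phi\cdot\nabla h\,dx+\int_0^{\tau/2}\!\!\int\nabla\phi\cdot\nabla(G_s*\rho)\,dx\,ds .
\]
The first term is controlled by \eqref{eq:split}. For $s\le\tau/2$, \eqref{eq:heat} gives $|\nabla G_s*\rho|\le Cs^{-1/2}G_{2s}*\rho$ and
\[
\norm{G_{2s}*\rho}_2^2=\iint G_{4s}(x-y)\,d\rho\,d\rho\le\Big(\frac\tau{2s}\Big)^{d/2}\norm{G_\tau*\rho}_2^2 .
\]
We interpolate with $\norm{G_{2s}*\rho}_1=1$ and use $\norm{G_\tau*\rho}_2\ge1$. This yields
\[
\norm{G_{2s}*\rho}_{\frac{2d}{2d-1}}\le\norm{G_{2s}*\rho}_2^{1/d}\le\Big(\frac\tau{2s}\Big)^{1/4}\norm{G_\tau*\rho}_2 .
\]
Since $\int_0^\tau s^{-1/2}(\tau/s)^{1/4}ds=4\sqrt\tau$, H\"older's inequality and \eqref{eq:L2} give \eqref{eq:coer}.
\end{proof}

\end{document}
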